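\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\begin{document}

\title{Strategy-proof rules for single-peaked and single-dipped agents:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the choice of a location on the line when some agents are known to have single-peaked preferences and the others single-dipped preferences. \citet{AGV} characterized the strategy-proof rules of this model. A generalized median of the peaks selects one alternative or two contiguous ones, and in the second case a binary vote decides. They also showed that these rules are group strategy-proof. We give a short proof of their theorem that relies on no earlier result. Its core is that the outcome cannot pass over an alternative of the range unless some agent's peak passes over it too, which we derive from a table of four profiles and its mirror image.
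\end{abstract}

\textit{JEL-Numbers:} D70, D71.

\section{Introduction}

\subsubsection*{Motivation and main results}

A town that has to site a stadium faces two kinds of residents. Some want it close to a favorite spot and have single-peaked preferences. Others want it far from a spot they care about and have single-dipped preferences. The planner may know who belongs to which group and still need to ask for the preferences themselves. She then wants a strategy-proof rule, one under which no resident gains from a false answer.

\citet{AGV}, henceforth AGV, found all such rules. Their Theorem~1 says that strategy-proofness, group strategy-proofness, and a certain two-step form are equivalent. In this form, the peaks determine a shortlist of one alternative or two neighboring ones. The single-dipped agents have a say only in the choice from the shortlist.

We prove this theorem in full, for any set of alternatives on the line and any sizes of the two groups. The proof rests on one fact (Proposition~\ref{jump}): if the outcomes at two profiles lie on opposite sides of an alternative $z$ of the range, then some single-peaked agent has moved her peak from one side of $z$ to the other. To show it, we split the line into three blocks: the alternatives below $z$, $z$ itself, and those above $z$. Each agent then needs only four rankings of these blocks, and a few applications of monotonicity finish the argument.

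It follows at once that a shortlist has at most two elements and that they are contiguous. A small refinement, the \emph{crossing property} (Proposition~\ref{cross}), yields the median in the first step, the vote in the second, and group strategy-proofness.

\subsubsection*{Related literature}

For single-peaked preferences, the strategy-proof rules were described by \citet{Moulin} and \citet{BJ}. \citet{Weymark} treats arbitrary subsets of the line, and the description by coalitions goes back to \citet{BGS}. For single-dipped preferences, \citet{BBM12} and \citet{Manjunath} showed that the range has at most two elements. We assume none of these results. The last one is the case of Proposition~\ref{jump} in which no agent is single-peaked.

The closest work is AGV, to whom the theorem and the description of the rules are due. Theirs is the only earlier proof we know; \citet{Gallo} builds on it to study anonymous rules. It uses twelve lemmas and three outside results: Proposition~1 of \citet{AV}, the range bound of \citet{BBM12}, and the equivalence of individual and group strategy-proofness of \citet{BBM10}. AGV first fix all peaks and dips, and then follow the attainable outcomes, case by case, as the dips and later the peaks move. Our direct proof of Proposition~\ref{jump} replaces these case analyses and the first two outside results. The third is not needed because group strategy-proofness enters only as a conclusion.

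Several of our tools are standard. Lemma~\ref{mono} is a version for sets of the monotonicity of \citet{MS}, and arguing through tables of profiles is familiar from \citet{Reny}. Step~1 in the proof of Proposition~\ref{cross} is the uncompromisingness of \citet{BorderJordan}. The crossing property strengthens the preference reversal of \citet{Eliaz}, and \citet{BM} observed that preference reversal implies group strategy-proofness.

\subsubsection*{Remainder}

Section~\ref{model} fixes the notation, Section~\ref{rules} states the results, and Section~\ref{final} comments on smaller domains. The Appendix contains the proofs.

\section{The model}\label{model}

The set of alternatives is $X\subseteq\mathbb{R}$. The finite set of agents $N$ is the disjoint union of $A$ and $D$, either of which may be empty. A preference $R_i$ is a linear order on $X$ with strict part $P_i$. It is \emph{single-peaked} with peak $u\in X$ if $x\,P_i\,y$ whenever $u\le x<y$ or $y<x\le u$. It is \emph{single-dipped} if its reverse is single-peaked. Among any three alternatives, a single-peaked preference never ranks the middle one last, and a single-dipped preference never ranks it first.

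For $u\in X$, let $\sigma^-_u$ be the single-peaked preference with peak $u$ that ranks everything to the left of $u$ above everything to its right. Let $\sigma^+_u$ be the one that favors the right side instead.

The domain $\calR$ consists of all profiles $R=(R_A,R_D)$ in which the members of $A$ have single-peaked and the members of $D$ single-dipped preferences. A \emph{rule} is a map $f:\calR\to X$, and $\Omega$ denotes its range. As in AGV, $\Omega$ is assumed to be closed in $\mathbb{R}$. Each $i\in A$ then has a best alternative $p(R_i)$ in $\Omega$. From now on, this is what we call her peak, and we write $p(R)=(p(R_i))_{i\in A}\in\Omega^A$. For $i\in A$ and $x,y\in\Omega$,
\begin{equation}\label{sp}
p(R_i)\le x<y\ \text{ or }\ y<x\le p(R_i)\quad\Longrightarrow\quad x\,P_i\,y.
\end{equation}

A pair $(x,y)$ of elements of $\Omega$ with $x<y$ is \emph{contiguous} if no element of $\Omega$ lies strictly between them. The set of these pairs is $\Omega^2_C$. We order $\Omega\cup\Omega^2_C$ by placing each pair at its midpoint, and denote this linear order by $\le^*$. For $\alpha\in\Omega\cup\Omega^2_C$, let $\underline\alpha$ and $\overline\alpha$ be the smallest and the largest alternative in $\alpha$. For $u\in\Omega$, $u\le^*\alpha$ means $u\le\underline\alpha$, and $\alpha\le^*u$ means $\overline\alpha\le u$. Also, $\alpha<^*\beta$ implies $\overline\alpha\le\underline\beta$ and $\underline\alpha<\overline\beta$. An element of $\Omega$ is \emph{interior} if it is neither the minimum nor the maximum of $\Omega$.

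A rule is \emph{group strategy-proof} (GSP) if there are no profile $R$, non-empty $S\subseteq N$, and reports $R'_S$ such that $f(R'_S,R_{-S})\,P_i\,f(R)$ for all $i\in S$. It is \emph{strategy-proof} (SP) if this holds for $|S|=1$. Since agent $i$ could lie in either direction, an SP rule satisfies
\begin{equation}\label{rev}
f(R)=x\ne y=f(R'_i,R_{-i})\quad\Longrightarrow\quad x\,P_i\,y\ \text{ and }\ y\,P'_i\,x.
\end{equation}

\section{Strategy-proof rules}\label{rules}

We begin with the result on which all the others depend.

\begin{proposition}\label{jump}
Let $f$ be SP and let $z\in\Omega$. If $f(R)<z<f(R')$, then $p(R_i)<z<p(R'_i)$ for some $i\in A$.
\end{proposition}

For $\bp\in\Omega^A$, let $\Omega(\bp)=\{f(R):p(R)=\bp\}$. By Proposition~\ref{jump}, no element of $\Omega$ lies strictly between two elements of $\Omega(\bp)$. This proves the following.

\begin{corollary}\label{short}
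Let $f$ be SP. For each $\bp\in\Omega^A$, the set $\Omega(\bp)$ consists of one alternative or of two contiguous alternatives.
\end{corollary}

An SP rule therefore has a \emph{first-step function} $\omega:\Omega^A\to\Omega\cup\Omega^2_C$, given by $\omega(\bp)=\Omega(\bp)$. We write $r_\omega$ for its range. To describe the two steps, we sharpen Proposition~\ref{jump}.

\begin{definition}\label{defcross}
A rule $f$ has the \emph{crossing property} if, whenever $f(R)=x<y=f(R')$, at least one of the following holds:
\begin{itemize}
\item[(a)] some $i\in A$ has $p(R_i)\le x$ and $y\le p(R'_i)$;
\item[(b)] $(x,y)\in\Omega^2_C$, and some $j\in D$ has $x\,P_j\,y$ and $y\,P'_j\,x$.
\end{itemize}
\end{definition}

In both cases the agent \emph{reverses}: she prefers $x$ to $y$ at $R$, and $y$ to $x$ at $R'$.

\begin{proposition}\label{cross}
Every SP rule has the crossing property.
\end{proposition}

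\subsection*{The structure of $\omega$}

The definitions in this subsection and the next are those of AGV. Call $r\subseteq\Omega\cup\Omega^2_C$ \emph{admissible} if it contains every interior alternative, and if each of $\min\Omega$ and $\max\Omega$, when it exists, appears in $r$ alone or within a pair. These are the conditions of AGV's Proposition~2.

\begin{definition}\label{defleft}
A \emph{left coalition system} on an admissible set $r$ gives, for each $\alpha\in r$, a family $\calL(\alpha)$ of subsets of $A$ such that:
\begin{itemize}
\item[(i)] $\calL(\alpha)$ is closed under taking supersets in $A$;
\item[(ii)] $\calL(\alpha)\subseteq\calL(\beta)$ whenever $\alpha<^*\beta$;
\item[(iii)] if $\Omega$ has a maximum that is not in $r$, then $\emptyset\in\calL(\alpha)$ exactly for $\alpha=\max r$;
\item[(iv)] if $\Omega$ has no maximum, then no $\calL(\alpha)$ contains $\emptyset$.
\end{itemize}
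A function $\omega:\Omega^A\to r$ is a \emph{generalized median voter function} on $r$ if there is such a system for which each $\omega(\bp)$ is the smallest $\alpha\in r$ with $\{i\in A:p_i\le^*\alpha\}\in\calL(\alpha)$.
\end{definition}

\begin{proposition}\label{median}
Let $f$ be SP. Then $r_\omega$ is admissible, and the first-step function $\omega$ is a generalized median voter function on $r_\omega$.
\end{proposition}

\subsection*{The structure of the functions $g_\alpha$}

Fix a generalized median voter function on $r$ with system $\calL$, and a pair $\alpha=(x,y)\in r$. Let $L_\alpha(R)=\{i\in N:x\,P_i\,y\}$. By \eqref{sp} and contiguity, a member $i$ of $A$ belongs to $L_\alpha(R)$ if and only if $p(R_i)\le x$. If $x\notin r$, which requires $x=\min\Omega$, we read $\calL(x)$ as the empty family.

\begin{definition}\label{defvote}
A function $g_\alpha:\calR\to\{x,y\}$ is a \emph{voting by collections of left-decisive sets} if there is a family $W_\alpha$ of subsets of $N$, none contained in another, such that $g_\alpha(R)=x$ exactly when $L_\alpha(R)$ contains a member of $W_\alpha$, and:
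\begin{itemize}
\item[(i)] every $C\in W_\alpha$ meets $D$;
\item[(ii)] every minimal member of $\calL(\alpha)\setminus\calL(x)$ equals $C\cap A$ for some $C\in W_\alpha$.
\end{itemize}
\end{definition}

\begin{example}
Let $X=\{1,2,3\}$, $A=\{i,i'\}$, and $D=\{j\}$. Let $\omega$ be the median, under $\le^*$, of the two peaks and the pair $(1,2)$. Here $\calL(1)=\{A\}$, and $\calL(\alpha)$ consists of the non-empty subsets of $A$ for $\alpha\in\{(1,2),2,3\}$. The pair is shortlisted when exactly one peak equals $1$. With $W_{(1,2)}=\{\{i,j\},\{i',j\}\}$, agent $j$ then chooses between $1$ and $2$.
\end{example}

\begin{proposition}\label{vote}
Let $f$ be SP. For each pair $\alpha\in r_\omega$ there is a voting by collections of left-decisive sets $g_\alpha$ such that $f(R)=g_\alpha(R)$ whenever $\omega(p(R))=\alpha$.
\end{proposition}

\subsection*{The characterization}

The equivalence of the first three statements below is Theorem~1 of AGV. The fourth is the link through which we prove it.

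\begin{theorem}\label{main}
For a rule $f$ with range $\Omega$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is SP.
\item[(ii)] $f$ is GSP.
\item[(iii)] There are a generalized median voter function $\omega$ on an admissible set $r_\omega$ and, for each pair $\alpha\in r_\omega$, a voting by collections of left-decisive sets $g_\alpha$, such that for all $R\in\calR$,
\[
f(R)=\begin{cases}\alpha&\text{if }\omega(p(R))=\alpha\in\Omega,\\ g_\alpha(R)&\text{if }\omega(p(R))=\alpha\in\Omega^2_C.\end{cases}
\]
\item[(iv)] $f$ has the crossing property.
\end{itemize}
\end{theorem}

\section{Concluding remarks}\label{final}

The proof needs no preferences other than $\sigma^-_u$, $\sigma^+_u$, and their reverses. Theorem~\ref{main} therefore holds, with the same proof, on every product subdomain in which each member of $A$ can report all the $\sigma^\pm_u$ and each member of $D$ can report all their reverses. With $k\ge2$ alternatives, this asks for $2k-2$ preferences per agent out of $2^{k-1}$. For $D=\emptyset$, the corresponding result on unanimous rules over such minimally rich domains is in \citet{AR}.

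Some richness is needed. In Example~2 of AGV there are three alternatives, a single-dipped agent loses one of her four preferences, and the characterization fails. The lost preference is the one written $h\ell m$ in the table below.

\section*{Appendix}

We use one preliminary lemma.

\begin{lemma}\label{mono}
Let $f$ be SP, let $Y\subseteq X$, and let $f(R)\in Y$. Suppose that $x\,P_i\,y$ implies $x\,P'_i\,y$ for all $i\in N$, $x\in\Omega\cap Y$, and $y\in\Omega\setminus Y$. Then $f(R')\in Y$.
\end{lemma}

\begin{proof}
Pass from $R$ to $R'$ one agent at a time. A step that takes the outcome out of $Y$ contradicts \eqref{rev}.
\end{proof}

The hypothesis holds for agent $i$ in three obvious cases: her preference is unchanged, $Y$ is at the bottom of $R_i$, or $Y$ is at the top of $R'_i$.

\subsection*{Proof of Proposition \ref{jump}}

Suppose that $f(R)<z<f(R')$ and that no $i\in A$ has $p(R_i)<z<p(R'_i)$. Let $A_1=\{i\in A:p(R_i)<z\}$ and $A_2=A\setminus A_1$. Then
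\[
p(R'_i)\le z\ \text{ for } i\in A_1,\qquad p(R_i)\ge z\ \text{ for } i\in A_2.
\]
Split $X$ into the low, middle, and high blocks
\[
\ell=\{x\in X:x<z\},\qquad m=\{z\},\qquad h=\{x\in X:x>z\}.
\]
Choose a profile $R^0$ with $f(R^0)=z$. A single-dipped agent cannot prefer $z$ both to a point of $\ell$ and to a point of $h$. So we can partition $D$ into $D_1$ and $D_2$ such that, at $R^0$, the members of $D_1$ rank all of $\ell$ above $z$ and the members of $D_2$ rank all of $h$ above $z$.

The preferences $\sigma^-_{f(R)}$, $\sigma^-_z$, $\sigma^+_z$, and $\sigma^+_{f(R')}$ rank the blocks, from best to worst, as
\[
\ell mh,\qquad m\ell h,\qquad mh\ell,\qquad hm\ell.
\]
Their reverses are single-dipped and rank the blocks as $hm\ell$, $h\ell m$, $\ell hm$, and $\ell mh$. We name these preferences by their words, using the first list for $A$ and the second for $D$. Consider four profiles:
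\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c}
 & A_1 & A_2 & D_1 & D_2 & \text{outcome in}\\ \hline
R^1 & \ell mh & m\ell h & \ell mh & \ell mh & \ell\\
R^2 & mh\ell & mh\ell & \ell mh & hm\ell & m\\
R^3 & \ell mh & mh\ell & \ell mh & h\ell m & \ell\\
R^4 & \ell mh & hm\ell & \ell hm & h\ell m & \ell
\end{array}
\]
We verify the last column with Lemma~\ref{mono}.

\textit{Row 1.} Pass from $R$ to $R^1$ with $Y=\ell$. Everyone outside $A_2$ now has $\ell$ at the top. A member of $A_2$ now ranks only $z$ above $\ell$, and by \eqref{sp} she already preferred $z$ to every point of $\Omega\cap\ell$. Hence $f(R^1)\in\ell$.

\textit{Row 2.} Pass from $R^0$ to $R^2$ with $Y=m$. The members of $A$ now have $m$ at the top. Each member of $D$ ranks above $z$ only alternatives that she already ranked above $z$. Hence $f(R^2)=z$.

\textit{Row 3.} Suppose that $f(R^3)\in m$. From $R^3$ to $R^1$ only $A_2$ and $D_2$ change. The former end with $m$ at the top, and the latter start with $m$ at the bottom. So $f(R^1)\in m$, contrary to Row~1.

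Suppose that $f(R^3)\in h$. From $R^3$ to $R^2$ only $A_1$ and $D_2$ change. The former start with $h$ at the bottom, and the latter end with $h$ at the top. So $f(R^2)\in h$, contrary to Row~2. Hence $f(R^3)\in\ell$.

\textit{Row 4.} From $R^3$ to $R^4$ only $A_2$ and $D_1$ change. The former start with $\ell$ at the bottom, and the latter end with $\ell$ at the top. Hence $f(R^4)\in\ell$.

Now reflect the line, and exchange $R$ with $R'$, $\ell$ with $h$, $A_1$ with $A_2$, and $D_1$ with $D_2$. This preserves all the facts we have used, and it maps the profile $R^4$ to itself. The same argument therefore gives $f(R^4)\in h$, a contradiction. \qed

\subsection*{Proof of Proposition \ref{cross}}

\textit{Step 1: An outcome $u$ does not change when a member of $A$ switches to a preference whose peak is $u$, or whose peak lies strictly on the same side of $u$ as her old peak.}

It suffices to show that, for $i\in A$,
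\[
f(R)=v<w=f(R'_i,R_{-i})\quad\Longrightarrow\quad p(R_i)\le v\ \text{ and }\ w\le p(R'_i).
\]
Indeed, a move of the outcome from $u$ in either direction then requires the new peak, and not the old one, to lie strictly on that side of $u$. By \eqref{rev} and \eqref{sp}, $p(R_i)<w$ and $v<p(R'_i)$. Suppose that one of these two peaks is a point $z$ with $v<z<w$. Then the peak of $i$ does not pass strictly over $z$, and no other peak moves. This contradicts Proposition~\ref{jump}.

\textit{Step 2: If $f(R)=x<y=f(R')$ and (a) fails, then (b) holds.}

For $i\in A$, choose $\tilde R_i$ with peak $x$ if $p(R_i)\le x$, and with peak $y$ otherwise. In passing from $R_A$ to $\tilde R_A$, each peak moves to $x$ or stays strictly to the right of $x$. In passing from $R'_A$ to $\tilde R_A$, each peak moves to $y$ or, because (a) fails, stays strictly to the left of $y$. Applying Step~1 to one agent at a time gives
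\[
f(\tilde R_A,R_D)=x\qquad\text{and}\qquad f(\tilde R_A,R'_D)=y.
\]
By Corollary~\ref{short}, $x$ and $y$ are contiguous and are the only outcomes of $f(\tilde R_A,\cdot)$. Pass from $R_D$ to $R'_D$ one agent at a time. Some $j\in D$ changes the outcome from $x$ to $y$, and \eqref{rev} gives (b). \qed

\subsection*{Proof of Proposition \ref{median}}

\textit{Step 1: $r_\omega$ is admissible.}

Let $z$ be interior, and let all peaks at $R$ equal $z$. If $f(R)\ne z$, then $R$ and a profile whose outcome lies on the other side of $z$ contradict Proposition~\ref{jump}. Hence $z\in r_\omega$. The condition on $\min\Omega$ and $\max\Omega$ holds because every element of $\Omega$ lies in some $\Omega(\bp)$.

\textit{Step 2: If $\omega(\bp)<^*\omega(\bq)$, then some $i\in A$ has $p_i\le^*\omega(\bp)$ and $\omega(\bq)\le^*q_i$.}

Let $\alpha=\omega(\bp)$ and $\beta=\omega(\bq)$. Choose $R$ with peaks $\bp$ and outcome $\underline\alpha$, and $R'$ with peaks $\bq$ and outcome $\overline\beta$. If $\alpha$ or $\beta$ is a single alternative, the reports of $D$ are irrelevant at that profile, so we may take $R_D=R'_D$. If both are pairs, then $\underline\alpha<\overline\alpha<\overline\beta$, so the two outcomes are not contiguous. Either way, case (b) of the crossing property is excluded, and case (a) is the claim.

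\textit{Step 3: The left coalition system.}

For every $\alpha\in\Omega\cup\Omega^2_C$, define
\[
\calL(\alpha)=\bigl\{C\subseteq A:\ C\supseteq\{i\in A:p_i\le^*\omega(\bp)\}\text{ for some }\bp\text{ with }\omega(\bp)\le^*\alpha\bigr\}.
\]
Conditions (i) and (ii) of Definition~\ref{defleft} are immediate. If $\min\Omega$ exists and is not in $r_\omega$, the formula makes $\calL(\min\Omega)$ empty, in line with our convention. We claim that, for all $\bq$ and $\alpha$,
\begin{equation}\label{key}
\omega(\bq)\le^*\alpha\quad\Longleftrightarrow\quad\{i\in A:q_i\le^*\alpha\}\in\calL(\alpha).
\end{equation}
If $\omega(\bq)\le^*\alpha$, take $\bp=\bq$ in the definition. If $\alpha<^*\omega(\bq)$, then for every $\bp$ with $\omega(\bp)\le^*\alpha$, Step~2 gives an agent with $p_i\le^*\omega(\bp)$ and $\alpha<^*q_i$. The coalition in \eqref{key} is then not in $\calL(\alpha)$. This proves \eqref{key}, which shows that $\omega(\bq)$ is the smallest $\alpha\in r_\omega$ satisfying its right-hand side.

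If $\alpha\in r_\omega$ and $\emptyset\in\calL(\alpha)$, then \eqref{key} gives $\omega(\bq)\le^*\alpha$ for all $\bq$. Thus $\alpha=\max r_\omega$ and $\overline\alpha=\max\Omega$. This proves (iv) and one half of (iii). For the other half, suppose that $\max\Omega\notin r_\omega$, and let all entries of $\bp$ equal $\max\Omega$. Then $\omega(\bp)<^*\max\Omega$, so $\emptyset\in\calL(\omega(\bp))$. As just shown, this forces $\omega(\bp)=\max r_\omega$. \qed

\subsection*{Proof of Proposition \ref{vote}}

Let $\alpha=(x,y)\in r_\omega$, and let $\calL$ be the system just constructed. Let $W_\alpha$ consist of the minimal members of
\[
\{L_\alpha(R):\ \omega(p(R))=\alpha\text{ and }f(R)=x\}.
\]
For each $C\in W_\alpha$, fix a profile $R^C$ with $\omega(p(R^C))=\alpha$, $f(R^C)=x$, and $L_\alpha(R^C)=C$.

Consider any $R$ with $\omega(p(R))=\alpha$. If $f(R)=x$, then $L_\alpha(R)$ contains a member of $W_\alpha$. If $f(R)=y$, then for each $C\in W_\alpha$ some agent reverses between $R^C$ and $R$, and she lies in $C\setminus L_\alpha(R)$. So $f(R)=g_\alpha(R)$ for the function $g_\alpha$ defined by $W_\alpha$. Two conditions of Definition~\ref{defvote} remain.

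(i) Given $C\in W_\alpha$, choose a profile with the same peaks as $R^C$ and outcome $y$. Case (a) of the crossing property cannot hold for these two profiles, so case (b) gives an agent in $C\cap D$.

(ii) Let $B$ be minimal in $\calL(\alpha)\setminus\calL(x)$. Set $q_i=x$ for $i\in B$ and $q_i=y$ for $i\in A\setminus B$. Applying \eqref{key} at $x$ and at $\alpha$ gives $x<^*\omega(\bq)\le^*\alpha$, so $\omega(\bq)=\alpha$. Choose $R$ with peaks $\bq$ and outcome $x$, and choose $C\in W_\alpha$ with $C\subseteq L_\alpha(R)$. Then $C\cap A\subseteq B$. Moreover, $C\cap A=\{i\in A:p(R^C_i)\le x\}$, which lies in $\calL(\alpha)\setminus\calL(x)$ by \eqref{key}. Since $B$ is minimal, $C\cap A=B$. \qed

\subsection*{Proof of Theorem \ref{main}}

Propositions~\ref{median} and~\ref{vote} show that (i) implies (iii), and (ii) trivially implies (i). Two implications close the cycle.

\textit{(iii) implies (iv).} Let $f(R)=x<y=f(R')$, and put $\alpha=\omega(p(R))$ and $\beta=\omega(p(R'))$. Then $\alpha\le^*\beta$, since otherwise $y\le\overline\beta\le\underline\alpha\le x$.

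If $\alpha=\beta$, then $\alpha=(x,y)$. The set $L_\alpha(R)$ contains a member of $W_\alpha$ and $L_\alpha(R')$ does not, so some agent lies in $L_\alpha(R)\setminus L_\alpha(R')$. We obtain (a) if she belongs to $A$, and (b) if she belongs to $D$.

If $\alpha<^*\beta$, let $T=\{i\in A:p(R'_i)<^*\beta\}$, and let $\gamma$ be the largest element of the finite set $\{\alpha\}\cup\{p(R'_i):i\in T\}$. Either $\gamma=\alpha$ or $\gamma$ is an interior alternative, so $\gamma\in r_\omega$. Since $\alpha\le^*\gamma<^*\beta$, Definition~\ref{defleft} gives
\[
\{i\in A:p(R_i)\le^*\alpha\}\in\calL(\gamma)\qquad\text{and}\qquad T=\{i\in A:p(R'_i)\le^*\gamma\}\notin\calL(\gamma).
\]
As $\calL(\gamma)$ is closed under supersets, some member $i$ of the first coalition is not in $T$. She has $p(R_i)\le\underline\alpha\le x$ and $y\le\overline\beta\le p(R'_i)$, which is (a).

\textit{(iv) implies (ii).} Let $R'=(R'_S,R_{-S})$ with $f(R')\ne f(R)$. Whichever of the two outcomes is smaller, the crossing property gives an agent $i$ with $f(R)\,P_i\,f(R')$ and $f(R')\,P'_i\,f(R)$. Her two preferences differ, so she belongs to $S$, and the deviation makes her worse off. \qed

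\end{document}
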